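\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hl}{\widehat{\lambda}}
\def\ord{\operatorname{ord}}
\def\cont{\operatorname{cont}}

\numberwithin{equation}{section}

\begin{document}

\title[Lang's conjecture for $y^{2}=x^{3}+ax$ over number fields]{Lang's conjecture for the elliptic curves $y^{2}=x^{3}+ax$ over number fields: sharp constants and dependence on the degree}
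\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over every number field, we find the best-possible values of both constants in Lang's height conjecture for the curves $y^{2}=x^{3}+ax$. This extends a result of Voutier and Yabuta for $\bQ$. We also show that, when no additive constant is allowed, the best constant for fields of degree at most $d$ is $d^{-3/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bK$ be a number field of degree $d$ and let $h$ be the absolute logarithmic height. The {\it canonical height} of a point $P$ on an elliptic curve over $\bK$ is
$$
\hh(P)=\frac{1}{2}\lim_{n \to \infty}\frac{h(x(2^{n}P))}{4^{n}}.
$$
It vanishes exactly at the torsion points. We study how small it can be at the other points of
$$
E_{a}: y^{2}=x^{3}+ax, \qquad a \in \bK^{*}.
$$
These are all the elliptic curves over $\bK$ with $j$-invariant $1728$. We write $\cD$ for the minimal discriminant of the curve in question and $\cN$ for the absolute norm.

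\subsection{Lower Bounds}

Lang \cite[p.~92]{Lang} predicted that the least positive height grows with $\cD$. We state the conjecture in the form used in \cite{VY1}.

\begin{conjecture}[Lang's Conjecture]
\label{conj:lang}
For each $d$, there are $C_{1}>0$ and $C_{2}$ such that
$$
\hh(P) > C_{1} \log \cN(\cD) + C_{2}
$$
for every nontorsion rational point on every elliptic curve over a number field of degree $d$.
\end{conjecture}

The conjecture is open in general. Silverman \cite{Silv1} settled the case of integral $j$-invariant, and Hindry and Silverman \cite{HS1} the case of bounded Szpiro ratio $\sigma$. David \cite{David} and Petsche \cite{Petsche} made the dependence on $d$ and $\sigma$ polynomial. Theorem~2 of \cite{Petsche} reads
\begin{equation}
\label{eq:petsche}
\hh(P) \geq \frac{\log \cN(\cD)}{10^{15}d^{3}\sigma^{6}\log^{2}\left(104613d\sigma^{2}\right)}.
\end{equation}

Much more precise results are known for some families over $\bQ$. Following work of Bremner, Silverman and Tzanakis \cite{BST} on $a=-n^{2}$, Voutier and Yabuta \cite{VY1} proved that
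\begin{equation}
\label{eq:vy}
\hh(P) > \frac{1}{48}\log \cN(\cD) - \frac{\log 2}{4}
\end{equation}
for nontorsion $P \in E_{a}(\bQ)$. They refined this according to the sign of $a$ and its class modulo $64$, and their constants are best possible. They treated $y^{2}=x^{3}+b$ over $\bQ$ in \cite{VY2}.

Our first theorem gives the best-possible constants for $E_{a}$ over each number field. The additive constant turns out to be governed by the ramification in $\bK(i)/\bK$.

\begin{theorem}
\label{thm:lang}
Let $\bK$ be a number field of degree $d$ and let $\fr$ be the product of the prime ideals of $\bK$ that ramify in $\bK(i)$.

\noindent
{\rm (a)} Suppose that $a \in \bK^{*}$ is negative at exactly $s$ real places. If $P \in E_{a}(\bK)$ is a nontorsion point, then
\begin{equation}
\label{eq:main}
\hh(P) > \frac{\log \cN(\cD)}{48d} - \frac{\log 2}{8} - \frac{\log \cN(\fr)}{8d} + \frac{s\log 2}{16d}.
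\end{equation}

\noindent
{\rm (b)} For every $\bK$, and every $s$ from $0$ to the number of its real places, there is a sequence of such pairs $(a,P)$ along which $\cN(\cD) \to \infty$ and the difference between the two sides of \eqref{eq:main} tends to $0$.
\end{theorem}

\begin{remark}
For $\bK=\bQ$ and fourth-power-free $a$, the right-hand side is $(1/16)\log|a|-(1/8)\log 2$ if $a>0$ and $(1/16)\log|a|-(1/16)\log 2$ if $a<0$. These are the extreme cases of \cite[Theorem~1.2]{VY1}. For the analogue of the congruence conditions in that theorem, see Remark~\ref{rem:classes}.
\end{remark}

We have $\cN(\fr) \leq 2^{d}$, with equality when $2$ is unramified in $\bK$. So \eqref{eq:vy} extends to all number fields with no loss in the additive constant.

\begin{corollary}
\label{cor:lang}
Conjecture~$\ref{conj:lang}$ holds for the curves $E_{a}$ with $C_{1}=1/(48d)$ and $C_{2}=-(1/4)\log 2$. For every $d$, this $C_{1}$ is best possible, and so is $C_{2}$ for this $C_{1}$.
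\end{corollary}

As in \cite{VY1}, we add up the local heights of $2P$. The analysis there by residue classes of $a$ is specific to $\bQ_{2}$, and the archimedean estimates are for real points. We use instead a coordinate in which all the non-archimedean local heights have the same simple formula (Lemma~\ref{lem:w}), together with the heat kernel at the archimedean places.

\subsection{Dependence on the Degree}

Put
$$
\delta=\frac{\log \cN(\cD)}{d}.
$$
For $\delta \geq 10$, Corollary~\ref{cor:lang} gives $\hh(P)>\delta/300$. Over fields of large degree, however, $\delta$ can be positive and very small, and then \eqref{eq:main} says nothing. The next theorem covers this range.

\begin{theorem}
\label{thm:small}
{\rm (a)} If $\bK$ is any number field, $P \in E_{a}(\bK)$ is a nontorsion point and $0<\delta \leq 10$, then
$$
\hh(P) > \frac{\delta^{2}}{10^{4}\log(30/\delta)}.
$$

\noindent
{\rm (b)} There is a sequence of such triples $(\bK,a,P)$ with $\delta \to 0$ and
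$$
\hh(P) \ll \frac{\delta^{2}\left(\log\log(1/\delta)\right)^{2}}{\log(1/\delta)}.
$$
\end{theorem}

We also obtain the true exponent of $d$ in bounds of the shape \eqref{eq:petsche} for our curves.

\begin{theorem}
\label{thm:degree}
Let $C(d)$ be the largest number such that $\hh(P) \geq C(d)\log \cN(\cD)$ for all number fields $\bK$ of degree at most $d$, all $a \in \bK^{*}$ and all nontorsion $P \in E_{a}(\bK)$. For $d \geq 3$,
$$
\frac{1}{d^{3/2}(\log d)^{2}} \ll C(d) \ll \frac{\log\log d}{d^{3/2}}.
$$
\end{theorem}

\begin{remark}
For the curves $E_{a}$, the exponent $3$ in \eqref{eq:petsche} can thus be replaced by $3/2$ and by nothing smaller. In particular, no inequality $\hh(P) \geq c\,\delta$ holds with an absolute constant $c>0$. We have not been able to remove the logarithmic gaps in Theorems~\ref{thm:small} and \ref{thm:degree}.
\end{remark}

The lower bounds use the averaging method of Hindry and Silverman \cite{HS2}, with multiples by Gaussian integers, and a theorem of Laurent \cite{Laurent}. The upper bounds take more work. We construct the points by counting polynomials, and the count rests on a multiplicity estimate (Section~\ref{sect:mult}). That estimate starts from an idea of Bombieri and Vaaler \cite{BV}: a small integer polynomial that vanishes to high order at $1$ must vanish at other roots of unity. Theorem~\ref{thm:small} may be compared with the results of Mignotte and Waldschmidt \cite{MW} and Amoroso \cite{Amoroso} on algebraic numbers close to $1$.

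\section{Notation}

Implied constants are absolute unless we say otherwise.

For a place $v$ of $\bK$, let $n_{v}$ be the local degree and let $|\cdot|_{v}$ extend the usual real or $p$-adic absolute value. If $v$ is non-archimedean, let $q_{v}$ be the size of the residue field and normalise $\ord_{v}$ by $\ord_{v}(\bK_{v}^{*})=\bZ$. Then $-n_{v}\log|x|_{v}=\ord_{v}(x)\log q_{v}$. We extend $|\cdot|_{v}$ and $\ord_{v}$ to $\overline{\bK}_{v}$, in which we fix a square root $i$ of $-1$.

The local heights $\hl_{v}$ are those of \cite[Theorems~VI.1.1 and VI.2.1]{Silv3}. They are continuous away from $O$, differ from $(1/2)\log\max\{1,|x|_{v}\}$ by a bounded function, and are unchanged by isomorphisms and field extensions. For $P \neq O$,
\begin{equation}
\label{eq:decomp}
\hh(P)=\frac{1}{d}\sum_{v} n_{v}\hl_{v}(P).
\end{equation}

For $P=(x,y)$ on $E_{a}$, put
$$
t=t(P)=\frac{x^{2}}{a} \quad \text{and} \quad w=w(P)=\frac{t+1-2i}{4}.
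$$
These are preserved by isomorphisms between the curves $E_{a}$. Every $t \neq 0,-1$ occurs, namely for the point
$$
P_{t}=\left(t(t+1),\,t(t+1)^{2}\right) \quad \text{on $E_{a}$ with $a=t(t+1)^{2}$.}
$$
Since $E_{a}$ has discriminant $-64a^{3}$, the duplication formulas become
\begin{equation}
\label{eq:dup}
t(2P)=\frac{(t-1)^{4}}{16t(t+1)^{2}}, \qquad
4\hl_{v}(2P)=16\hl_{v}(P)-\log\left|\frac{y^{4}}{4a^{3}}\right|_{v}
\end{equation}
for $2P \neq O$. Note that $y^{4}/a^{3}=t(t+1)^{2}$.

Define
$$
\Psi(x_{1},x_{2})=\left(-x_{1}^{2}+(1-3i)x_{1}x_{2}+(1+i)x_{2}^{2},\;\; 4x_{1}x_{2}-(1-2i)x_{2}^{2}\right).
$$
This describes multiplication by $1+i$ in the coordinate $w$. We write $\Psi^{k}$ for its $k$-th iterate and $\|\cdot\|_{v}$ for the maximum norm.

\begin{lemma}
\label{lem:w}
Let $P \in E_{a}(\bK_{v}) \setminus \{O\}$.

\noindent
{\rm (a)} If $v$ is non-archimedean, then $4\hl_{v}(P)=\log\max\{1,|w|_{v}\}$.

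\noindent
{\rm (b)} If $v$ is archimedean, then $\log\|\Psi^{k}(w,1)\|_{v}=2^{k+2}\hl_{v}(P)+O(1)$ for all $k \geq 0$. Also, $4\hl_{v}(P)-\log|w|_{v} \to 0$ as $P \to O$.

\noindent
{\rm (c)} If $v$ is archimedean, then $\hl_{v}(P)$ equals $-(1/2)\log 2$ when $t=0$ and $-(1/4)\log 2$ when $t=-1$.
\end{lemma}

\begin{proof}
We have $\Psi(1,0)=\Psi(1-2i,4)=(-1,0)$, so the resultant of the two components of $\Psi$ is a unit. Hence $\log\|\Psi(\mathbf{x})\|_{v}-2\log\|\mathbf{x}\|_{v}$ is bounded for $\mathbf{x} \neq 0$, and is zero if $v$ is non-archimedean. Therefore
$$
G(\mathbf{x})=\lim_{k \to \infty}2^{-k}\log\|\Psi^{k}(\mathbf{x})\|_{v}
$$
exists and is continuous. It equals $\log\|\mathbf{x}\|_{v}+O(1)$, with no error term if $v$ is non-archimedean. It satisfies $G \circ \Psi=2G$ and $G(c\mathbf{x})=G(\mathbf{x})+\log|c|_{v}$. In particular, $G(1,0)=0$.

Expanding, we find that
\begin{equation}
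\label{eq:psi}
\Psi(w,1)=t \cdot (w',1), \quad \text{where} \quad w'=\frac{t'+1-2i}{4}, \quad t'=-\frac{(t+1)^{2}}{4t}.
\end{equation}
Applying this twice gives $\Psi^{2}(w,1)=-\frac{1}{4}t(t+1)^{2}\cdot(w(2P),1)$. So, by \eqref{eq:dup}, the bounded function $4\hl_{v}(P)-G(w(P),1)$ is multiplied by $4$ when $P$ is doubled. It must vanish at nontorsion points, and hence everywhere by continuity. Parts~(a) and (b) follow.

For $t=0$, we have $\Psi(w,1)=(-1/16,0)$, so $8\hl_{v}(P)=-\log 16$. For $t=-1$, we have $t'=0$, and \eqref{eq:psi} shows that $\hl_{v}(P)$ is half of its value at $t=0$. This proves part~(c).
\end{proof}

Over $\overline{\bQ} \subset \bC$, every $E_{a}$ is isomorphic to $E_{1}$. We identify $E_{1}(\bC)$ with $\bC/\bZ[i]$ and denote its local height by $\lambda$. Multiplication by $\alpha \in \bZ[i]$ is defined over $\bQ(i)$ and multiplies $\hh$ by $|\alpha|^{2}$. The fibres of $w$ are the orbits under multiplication by $i$.

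For $Q \in E_{1}(\overline{\bQ}) \setminus \{O\}$, let $\omega(Q)$ be the non-archimedean part of \eqref{eq:decomp}, computed over any field of definition. It is non-negative by Lemma~\ref{lem:w}(a). As $\bQ(i)$ has a single archimedean place,
\begin{equation}
\label{eq:galois}
\sum_{Q \in \mathcal{Z}}\hh(Q)=\sum_{Q \in \mathcal{Z}}\left(\omega(Q)+\lambda(Q)\right)
\end{equation}
for any finite multiset $\mathcal{Z}$ of non-zero points that is stable under conjugation over $\bQ(i)$.

\section{Archimedean Estimates}

The function $\lambda$ is the Green function of $\bC/\bZ[i]$ (see \cite[Section~II.5]{Lang2}). That is, it has mean $0$ and
\begin{equation}
\label{eq:green}
\nabla^{2}\lambda=2\pi(1-\mu_{0}),
\end{equation}
where $\mu_{0}$ is the unit mass at $0$. In particular, $\lambda(z)+\log|z|$ is continuous at $0$. Put $\theta_{\tau}(x)=\sum_{m \in \bZ}e^{-\pi\tau m^{2}+2\pi imx}$. Comparing Fourier coefficients gives
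\begin{equation}
\label{eq:heat}
\lambda(x+iy)=\frac{1}{2}\int_{0}^{\infty}\left(\theta_{\tau}(x)\theta_{\tau}(y)-1\right)d\tau
\end{equation}
for $x+iy \notin \bZ[i]$.

\begin{lemma}
\label{lem:arch}
Let $v$ be archimedean and let $P \in E_{a}(\bK_{v})$ have infinite order.

\noindent
{\rm (a)} We have $\hl_{v}(2P)>-(1/2)\log 2$.

\noindent
{\rm (b)} If $v$ is real and $a<0$, then $\hl_{v}(2P)>-(1/4)\log 2$.
\end{lemma}

\begin{proof}
With $u=e^{-\pi\tau}$, Jacobi's triple product is
$$
\theta_{\tau}(x)=\prod_{m \geq 1}\left(1-u^{2m}\right)\left(1+2u^{2m-1}\cos(2\pi x)+u^{4m-2}\right).
$$
So $\theta_{\tau}$ is positive on $\bR/\bZ$ and attains its minimum only at $1/2$.

(a) By \eqref{eq:heat}, $\lambda$ attains its minimum only at $(1+i)/2$. This is the non-zero point fixed by $i$, where $t=0$. Now apply Lemma~\ref{lem:w}(c).

(b) Here the period lattice is a real multiple of $\bZ[i]$. The identity component of $E_{a}(\bR)$ contains $2P$ and corresponds to $\bR/\bZ$. On this circle, $\lambda$ attains its minimum only at $1/2$, where $t=-1$. Again Lemma~\ref{lem:w}(c) applies.
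\end{proof}

Next we give an explicit form, for our torus, of an inequality of Elkies \cite[Theorem~VI.5.1]{Lang2}.

\begin{lemma}
\label{lem:elkies}
If $z_{1},\ldots,z_{N} \in \bC/\bZ[i]$ are distinct, then
$$
\sum_{j \neq k}\lambda(z_{j}-z_{k}) \geq -\frac{N}{2}\left(\log N+\frac{1}{8}\right).
$$
\end{lemma}

\begin{proof}
Since $\theta_{\tau}>0$, the range $\tau \leq 1/N$ in \eqref{eq:heat} contributes at least $-(N-1)/2$ to the sum. The integrand has non-negative Fourier coefficients, so its sum over all pairs $(j,k)$, including $j=k$, is non-negative. Hence the range $\tau \geq 1/N$ contributes at least $-NI/2$, where $I=\int_{1/N}^{\infty}\left(\theta_{\tau}(0)^{2}-1\right)d\tau$.

Integrating term by term,
$$
\int_{1}^{\infty}\left(\theta_{\tau}(0)^{2}-1\right)d\tau \leq \frac{\theta_{1}(0)^{2}-1}{\pi}<\frac{1}{16}.
$$
Using $\theta_{\tau}(0)^{2}=\tau^{-1}\theta_{1/\tau}(0)^{2}$ for $1/N \leq \tau \leq 1$, we obtain $I \leq \log N-1+1/N+1/8$. The lemma follows.
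\end{proof}

\section{Non-archimedean Estimates}

Let $v$ be non-archimedean and $a \in \bK_{v}^{*}$. For $Q \in E_{a}(\bK_{v}) \setminus \{O\}$, define $\iota_{v}(Q)$ by
$$
n_{v}\hl_{v}(Q)=\left(\frac{\ord_{v}(\cD)}{12}+\iota_{v}(Q)\right)\log q_{v}.
$$
Let $E_{a}^{0}(\bK_{v})$ be the group of points with non-singular reduction on a minimal model. We use two known facts, valid in every residue characteristic.

\noindent
$\bullet$ If $Q \in E_{a}^{0}(\bK_{v})$, then $\iota_{v}(Q)=(1/2)\max\{0,-\ord_{v}(x(Q))\}$, with $x$ taken on a minimal model \cite[Theorem~VI.4.1]{Silv3}. This is a non-negative integer.

\noindent
$\bullet$ For additive reduction, $E_{a}(\bK_{v})/E_{a}^{0}(\bK_{v})$ has order at most $4$. If it has order $3$ (types $IV$ and $IV^{*}$), then $\iota_{v}$ is $-1/3$ or $-2/3$ on the non-zero classes. If it is cyclic of order $4$ (type $I_{m}^{*}$ with $m$ odd), then $\iota_{v}=-1/2$ on the class of order $2$. See \cite[Proposition~6]{CPS} and its proof, where the normalisation is twice ours.

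\begin{lemma}
\label{lem:nonarch}
{\rm (a)} If $P \in E_{a}(\bK_{v})$ and $2P \neq O$, then
\begin{equation}
\label{eq:iota}
\iota_{v}(2P) \geq -\frac{1}{2}\ord_{v}(\fr).
\end{equation}
If $4P \neq O$, then $\iota_{v}(4P) \geq 0$.

\noindent
{\rm (b)} If $v \mid 2$, then equality holds in \eqref{eq:iota} for $P=P_{t}$, for all $t$ in a non-empty open subset of $\bK_{v} \setminus \{0,-1\}$.

\noindent
{\rm (c)} If $v \nmid 2$ and $t=A/B$, where $A$ and $B$ are $v$-integral and $\ord_{v}(AB(A+B)) \leq 1$, then $\iota_{v}(2P_{t})=0$.
\end{lemma}

\begin{proof}
(a) We have $\ord_{v}(\cD) \equiv \ord_{v}(64a^{3}) \bmod 12$ and
$$
\frac{1}{4}\ord_{v}\left(\frac{y^{4}}{4a^{3}}\right)-\frac{1}{12}\ord_{v}\left(64a^{3}\right)=\ord_{v}\left(\frac{y}{2a}\right) \in \bZ.
$$
So \eqref{eq:dup} and Lemma~\ref{lem:w}(a) give
\begin{equation}
\label{eq:cong}
\iota_{v}(2P) \equiv \max\{0,-\ord_{v}(w(P))\} \bmod \bZ.
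\end{equation}
Since $w(P) \in \bK_{v}(i)$, it follows that $\iota_{v}(2P) \in (1/2)\bZ$, and that $\iota_{v}(2P) \in \bZ$ if $v \nmid \fr$.

The $j$-invariant is integral, so the reduction is good or additive. If $2P \in E_{a}^{0}(\bK_{v})$, both claims hold. Otherwise, the class of $P$ has order $3$ or $4$. Order $3$ would give $\iota_{v}(2P) \in \{-1/3,-2/3\}$, which we have excluded. So the order is $4$. Then $4P \in E_{a}^{0}(\bK_{v})$ and $\iota_{v}(2P)=-1/2$, which forces $v \mid \fr$.

(b) Write $t=2u-1$, so that $w=(u-i)/2$.

Suppose that $v \mid \fr$. For $u \in \bK_{v}$, the conjugates $u-i$ and $u+i$ have the same valuation, which is therefore at most $\ord_{v}(2)$. Choose $u$ to make it maximal. The maximum is not an integer: otherwise, as $\bK_{v}(i)$ and $\bK_{v}$ have the same residue field, we could adjust $u$ to increase it. So $\ord_{v}(w)$ is negative and not an integer. This condition on $t$ is open. By \eqref{eq:cong} and the proof of part~(a), it implies that $\iota_{v}(2P_{t})=-1/2$.

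Suppose that $v \nmid \fr$. We claim that the open condition $|w|_{v} \leq 1$ can be met. This is clear if $i \in \bK_{v}$. Otherwise, the ring of integers of $\bK_{v}(i)$ is $\cO_{v}[\xi]$, with $\xi-\overline{\xi}$ a unit. Write $i=u+b\xi$ with $u,b \in \cO_{v}$. Then $2i=b(\xi-\overline{\xi})$, so $w=-b\xi/2$ is integral.

If $w$ is integral, then $t=4w-1+2i$ is a unit, so $w'$ in \eqref{eq:psi} is integral. Repeating this, $w(2P_{t})$ is integral and $\hl_{v}(2P_{t})=0$. Hence $\iota_{v}(2P_{t})=-\ord_{v}(\cD)/12 \leq 0$, and it equals $0$ by part~(a).

(c) After scaling, we may take $a=AB(A+B)^{2}$ and $x(P_{t})=A(A+B)$. This model is minimal, since $\ord_{v}(64a^{3}) \leq 6$. Now $x(2P_{t})=(A-B)^{2}/4$ is integral, and it is a unit if $v \mid a$. So $2P_{t} \in E_{a}^{0}(\bK_{v})$ and $\iota_{v}(2P_{t})=0$.
\end{proof}

From now on, the {\it order} of a torsion point on $E_{1}$ means its annihilator in $\bZ[i]$.

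\begin{lemma}
\label{lem:omega}
{\rm (a)} If $Q \in E_{1}(\overline{\bQ})$, $\alpha \in \bZ[i]$ and $\alpha Q \neq O$, then $\omega(\alpha Q) \geq \omega(Q)$.

\noindent
{\rm (b)} If the order of $U$ is a prime ideal of norm $q$, then $2\omega(U)=\log(q)/(q-1)$.
\end{lemma}

\begin{proof}
(a) Extend the field so that it contains $i$ and the reduction is good everywhere. At each finite place, $\hl_{v}=(1/2)\log\max\{1,|x|_{v}\}$ on a minimal model. By the formal group law, the points with $\hl_{v} \geq c$ form a group together with $O$, for any $c$. This group is stable under $i$ by Lemma~\ref{lem:w}(a). So $\hl_{v}(\alpha Q) \geq \hl_{v}(Q)$.

(b) Let $\alpha$ generate the prime ideal. We have $\lambda(\alpha z)=\sum_{\alpha U=O}\lambda(z+U)$, as both sides have mean $0$ and the same Laplacian. Letting $z \to 0$ shows that the sum of $\lambda(U)$ over the $q-1$ non-zero points is $-(1/2)\log q$. By \eqref{eq:galois}, the sum of the $\omega(U)$ is $(1/2)\log q$. They are all equal by part~(a).
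\end{proof}

\section{Multiplicity Estimates}
\label{sect:mult}

This section is needed only for the upper bounds in Theorems~\ref{thm:small} and \ref{thm:degree}. We view $w$ as a function on $\bC/\bZ[i]$. For a non-zero polynomial $F$ of degree at most $n$, put
$$
\|F\|_{n}=\sup_{z \neq 0}|F(w(z))|e^{-4n\lambda(z)},
$$
and let $m(F)$ be the mean of $\log|F(w(z))|$. Write
$$
\operatorname{div}(F(w))+4n(O)=\sum_{Q}c(Q)(Q).
$$
This divisor is effective of degree $4n$, and $c(O)=4(n-\deg F)$. By \eqref{eq:green},
\begin{equation}
\label{eq:jensen}
\log|F(w(z))|-4n\lambda(z)=m(F)-\sum_{Q}c(Q)\lambda(z-Q).
\end{equation}
Taking means shows that $m(F) \leq \log\|F\|_{n}$.

\begin{lemma}
\label{lem:mahler}
Let $F \in \bZ[i][w]$ be non-zero, with leading coefficient $b$, content $\cont(F)$ and roots $w(Q_{j})$, listed with multiplicity. Then
$$
m(F)=\log|\cont(F)|+4\sum_{j}\hh(Q_{j})
\quad \text{and} \quad
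\log|b| \leq m(F)+\deg(F)\log 4.
$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:jensen} to $w-w(Q_{j})$ with $n=1$ and let $z \to 0$. By Lemma~\ref{lem:w}(b), $m(w-w(Q_{j}))=4\lambda(Q_{j})$. Hence $m(F)=\log|b|+4\sum\lambda(Q_{j})$. The inequality follows since $\lambda \geq -(1/2)\log 2$. By Lemma~\ref{lem:w}(a) and Gauss's lemma, $4\sum\omega(Q_{j})=\log|b/\cont(F)|$. The identity now follows from \eqref{eq:galois}, applied to the zeros of $F(w)$.
\end{proof}

\begin{lemma}
\label{lem:mult}
Let $F \in \bZ[i][w]$ be non-zero of degree $n-r \leq n$, with $\|F\|_{n} \leq e^{M}$. For all $X$ larger than an absolute constant,
$$
r \ll \left(\frac{MX}{\log X}+\frac{n}{X}\right)\log\log X.
$$
\end{lemma}

\begin{proof}
We may assume that $r>0$. By Lemma~\ref{lem:mahler},
\begin{equation}
\label{eq:hsum}
0 \leq \sum_{Q}c(Q)\hh(Q) \leq m(F) \leq M.
\end{equation}

Below, $\fp$ is a prime ideal of $\bZ[i]$ and $q=\cN(\fp)$. We use Mertens' estimates for $\bZ[i]$ freely. Let $V$ be the set of square-free ideals of norm at most $X$. For $\fm \in V$, there are $\phi(\fm)=\prod_{\fp \mid \fm}(q-1)$ points of order $\fm$. Put
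$$
g(\fm)=\sum_{T \text{ of order } \fm}c(T)
\quad \text{and} \quad
\eta(\fm)=\sum_{\fp \mid \fm}\frac{\log q}{q-1}.
$$
Note that $g((1))=4r$. We make $V$ into a graph by joining $\fm$ and $\fm\fp$, when both are in $V$, by an edge of weight $\kappa=\log(q)/\phi(\fm\fp)$.

\noindent
$\bullet$ Step~1. For $\fm \in V$, we bound from above
$$
\Omega(\fm)=2\sum_{T \text{ of order } \fm}\;\sum_{Q \neq T}c(Q)\omega(T-Q).
$$
Let $u_{T}(z)=m(F)-\sum_{Q \neq T}c(Q)\lambda(z-Q)$. Since $\hh(T-Q)=\hh(Q)$, it follows from \eqref{eq:galois} and \eqref{eq:hsum} that $\Omega(\fm) \leq 2\sum_{T}u_{T}(T)$.

Let $0<\rho \leq 1/2$. By \eqref{eq:green}, $u_{T}(z)+2\pi n|z-T|^{2}$ is subharmonic on $\bC$. On the circle $|z-T|=\rho$, \eqref{eq:jensen} gives $u_{T}(z) \leq M+c(T)(\log(1/\rho)+O(1))$. By the maximum principle,
\begin{equation}
\label{eq:upper}
\Omega(\fm) \leq \phi(\fm)\left(2M+4\pi n\rho^{2}\right)+g(\fm)\left(\log\left(\rho^{-2}\right)+O(1)\right).
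\end{equation}

\noindent
$\bullet$ Step~2. We bound $\Omega(\fm)$ from below by keeping only the terms where $T-Q$ has prime order $\fp$. If $\fp \nmid \fm$, each $Q$ of order $\fm\fp$ occurs for one $T$. If $\fp \mid \fm$, each $Q$ of order $\fm/\fp$ occurs for $q-1$ points $T$, and each $Q$ of order $\fm$ occurs for $q-2$. So by Lemma~\ref{lem:omega}(b),
\begin{equation}
\label{eq:lower}
\Omega(\fm) \geq \phi(\fm)\sum_{\fm'}\kappa(\fm,\fm')g(\fm')+g(\fm)\left(\log\cN(\fm)-\eta(\fm)\right),
\end{equation}
where $\fm'$ runs over the neighbours of $\fm$. Moreover,
$$
\phi(\fm)\sum_{\fm'}\kappa(\fm,\fm')
=\log\cN(\fm)+\sum_{\substack{\fp \nmid \fm \\ q \leq X/\cN(\fm)}}\frac{\log q}{q-1}
\geq \log X-\eta(\fm)-O(1).
$$
Combining this with \eqref{eq:upper} and \eqref{eq:lower}, there is an absolute constant $c_{0}$ such that
$$
\sum_{\fm'}\kappa(\fm,\fm')\left(g(\fm')-g(\fm)\right)
\leq 2M+4\pi n\rho^{2}+\frac{g(\fm)}{\phi(\fm)}\log\frac{e^{c_{0}+2\eta(\fm)}}{\rho^{2}X\cN(\fm)}.
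$$
Choose $\rho=\rho_{\fm}$ with $\rho_{\fm}^{2}=e^{c_{0}+1+2\eta(\fm)}/(X\cN(\fm))$. Since $e^{2\eta(\fm)} \leq 2\cN(\fm)$, we have $\rho_{\fm} \leq 1/2$ for large $X$. Thus
\begin{equation}
\label{eq:graph}
\sum_{\fm'}\kappa(\fm,\fm')\left(g(\fm')-g(\fm)\right)+\frac{g(\fm)}{\phi(\fm)} \leq 2M+4\pi n\rho_{\fm}^{2}.
\end{equation}
Let $\Sigma$ be the sum of the right-hand sides over $V$. Then
\begin{equation}
\label{eq:sigma}
\Sigma \ll MX+\frac{n}{X}\prod_{\cN(\fp) \leq X}\left(1+\frac{q^{2/(q-1)}}{q}\right) \ll MX+\frac{n\log X}{X}.
\end{equation}

\noindent
$\bullet$ Step~3. Put $\psi=\max\{0,1-g/(4r)\}$, so that $0 \leq \psi \leq 1$ and $\psi((1))=0$. Also put
$$
S=\sum_{\fm \in V}\frac{1}{\phi(\fm)} \geq \sum_{\cN(\mathfrak{a}) \leq X}\frac{1}{\cN(\mathfrak{a})} \gg \log X.
$$
When we sum \eqref{eq:graph} over $V$, the terms involving $\kappa$ cancel. So $\sum g(\fm)/\phi(\fm) \leq \Sigma$ and
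\begin{equation}
\label{eq:psi-mean}
\sum_{\fm \in V}\frac{\psi(\fm)}{\phi(\fm)} \geq S-\frac{\Sigma}{4r}.
\end{equation}

For an edge $e=\{\fm,\fm'\}$, let $\psi_{e}=|\psi(\fm)-\psi(\fm')|$. From the definition of $\psi$,
$$
\left(\psi(\fm)-\psi(\fm')\right)\left(g(\fm')-g(\fm)\right) \geq 4r\psi_{e}^{2}.
$$
Multiplying \eqref{eq:graph} by $\psi(\fm)$ and summing over $V$ therefore gives
\begin{equation}
\label{eq:energy}
\sum_{e}\kappa(e)\psi_{e}^{2} \leq \frac{\Sigma}{4r}.
\end{equation}

\noindent
$\bullet$ Step~4. We compare \eqref{eq:psi-mean} with \eqref{eq:energy} by the path method for Poincar\'e inequalities \cite{DS}. Join each $\fm \in V$ to $(1)$ by removing its prime factors in order of non-decreasing norm. Let $W(e)$ be the sum of $1/\phi(\fm)$ over those $\fm$ whose path uses $e$.

If the path of $\fm$ uses $e=\{\fn,\fn\fp\}$, then $\fm/(\fn\fp)$ is a product of primes of norm at most $q$. Hence
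$$
W(e) \leq \frac{1}{\phi(\fn\fp)}\prod_{\cN(\fp') \leq q}\left(1+\frac{1}{\cN(\fp')-1}\right) \ll \kappa(e).
$$
Also,
$$
\sum_{e}W(e)=\sum_{\fm \in V}\sum_{\fp \mid \fm}\frac{1}{\phi(\fm)} \leq S\sum_{\cN(\fp) \leq X}\frac{1}{q-1} \ll S\log\log X.
$$
Since $\psi((1))=0$, \eqref{eq:psi-mean}, \eqref{eq:energy} and the Cauchy--Schwarz inequality yield
$$
S-\frac{\Sigma}{4r} \leq \sum_{e}W(e)\psi_{e} \ll \left(\frac{S\,\Sigma\log\log X}{r}\right)^{1/2}.
$$
Either $\Sigma/(4r) \geq S/2$ or the left-hand side exceeds $S/2$. In both cases, $r \ll \Sigma\log\log(X)/S$, and the lemma follows from \eqref{eq:sigma}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lang}(a)}

Applying \eqref{eq:decomp} to $2P$ gives the identity
\begin{equation}
\label{eq:exact}
4d\,\hh(P)=\frac{\log\cN(\cD)}{12}+\sum_{v \nmid \infty}\iota_{v}(2P)\log q_{v}+\sum_{v \mid \infty}n_{v}\hl_{v}(2P).
\end{equation}
By Lemma~\ref{lem:nonarch}(a), the first sum is at least $-(1/2)\log\cN(\fr)$. By Lemma~\ref{lem:arch}, the second exceeds $-(d/2)\log 2+(s/4)\log 2$. Dividing by $4d$ gives \eqref{eq:main}.

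\section{Proof of the Lower Bounds in Theorems~\ref{thm:small} and \ref{thm:degree}}

\noindent
$\bullet$ Theorem~\ref{thm:small}(a)

Let $Q \in E_{1}(\overline{\bQ})$ correspond to $4P$. Then $\hh(Q)=16\hh(P)$, and $\omega(Q) \geq \delta/12$ by Lemma~\ref{lem:nonarch}(a).

Let $N=k^{2}>1$, and let $\alpha$ and $\beta$ run over the Gaussian integers with real and imaginary parts in $\{1,\ldots,k\}$. We have $\sum|\alpha-\beta|^{2}=N^{2}(N-1)/3$. Apply \eqref{eq:galois} to the points $\alpha Q'-\beta Q'$, where $\alpha \neq \beta$ and $Q'$ runs over the conjugates of $Q$ over $\bQ(i)$. By Lemmas~\ref{lem:omega}(a) and \ref{lem:elkies},
$$
\frac{16N^{2}(N-1)}{3}\hh(P) \geq N(N-1)\frac{\delta}{12}-\frac{N}{2}\left(\log N+\frac{1}{8}\right).
$$
That is,
$$
\hh(P) \geq \frac{1}{64N}\left(\delta-\frac{6\log N+3/4}{N-1}\right).
$$

Put $Y=30/\delta \geq 3$ and let $N$ be the least square with $N \geq Y\log Y+1$. Then
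$$
N \leq \left(\sqrt{Y\log Y+1}+1\right)^{2}<2.9\,Y\log Y.
$$
The function $(6\log N+3/4)/(N-1)$ decreases for $N>1$, and $Y\log Y+1 \leq Y^{2}$. So its value is at most $13/Y=13\delta/30$. Therefore
$$
\hh(P) \geq \frac{17\delta^{2}}{64 \cdot 2.9 \cdot 900\log Y}>\frac{\delta^{2}}{10^{4}\log Y}.
$$

\noindent
$\bullet$ Theorem~\ref{thm:degree}

Since $E_{1}$ has complex multiplication, Laurent's theorem \cite{Laurent} states that its nontorsion points of degree $D$ have height $\gg D^{-1}(\log\log(3D)/\log(3D))^{3}$. If $\bK$ has degree $d$, then $P$ corresponds to a point of $E_{1}$ over $\bK(a^{1/4})$. Hence $\hh(P) \gg d^{-1}\log(2d)^{-3}$.

We claim that
$$
\hh(P) \gg \frac{\delta}{d^{1/2}\log(2d)^{2}}=\frac{\log\cN(\cD)}{d^{3/2}\log(2d)^{2}}.
$$
For $\delta \leq d^{-1/2}/\log(2d)$, this follows from Laurent's bound. For $d^{-1/2}/\log(2d)<\delta \leq 10$, it follows from Theorem~\ref{thm:small}(a). For $\delta>10$, we already know that $\hh(P)>\delta/300$. The last denominator increases with $d$, so the lower bound for $C(d)$ follows.

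\section{Sharpness of Results}

\subsection{Fixed Fields}

Here we prove Theorem~\ref{thm:lang}(b). We use the points $P_{t}$, choosing $t$ by a standard square-free sieve.

\begin{lemma}
\label{lem:sieve}
For each $v \mid 2\infty$, let $U_{v} \subset \bK_{v}$ be open and non-empty. There are infinitely many $t=A/B$, with $A,B \in \cO_{\bK}$, such that $t \in U_{v}$ for all $v \mid 2\infty$ and $\ord_{v}(AB(A+B)) \leq 1$ for all other $v$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\bK$ and the $U_{v}$. It suffices to find one $t$, as we can remove finitely many points from the $U_{v}$.

By weak approximation, there are $A_{0},B_{0} \in \cO_{\bK}$ with $A_{0}B_{0}(A_{0}+B_{0}) \neq 0$ and $A_{0}/B_{0} \in U_{v}$ for all $v \mid 2\infty$. Fix a small ball $\mathcal{B}$ about $(A_{0},B_{0})$ in $(\bK \otimes \bR)^{2}$ and a large integer $k$. Consider the integral pairs $(A,B) \in X\mathcal{B}$ congruent to $(A_{0},B_{0})$ modulo $2^{k}$. They all have $AB(A+B) \neq 0$ and $A/B \in U_{v}$. Their number is asymptotic to $cX^{2d}$ as $X \to \infty$, with $c>0$.

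A pair fails at an odd prime $\fp$ only if $\fp^{2}$ divides one of $A$, $B$ and $A+B$, or $\fp$ divides both $A$ and $B$. This excludes a proportion at most $4/\cN(\fp)^{2} \leq 4/9$ of the classes modulo $\fp^{2}$. So, for fixed $z$, at least $(c'+o(1))X^{2d}$ pairs fail at no odd prime of norm at most $z$, where $c'>0$ does not depend on $z$.

Every non-zero element of an ideal $\mathfrak{a}$ has a conjugate of absolute value at least $\cN(\mathfrak{a})^{1/d}$. By packing, $\mathfrak{a}$ has $O(X^{d}/\cN(\mathfrak{a}))$ non-zero elements with all conjugates $O(X)$. Hence $O(X^{2d}/\cN(\fp)^{2})$ pairs fail at $\fp$, and $O(X^{2d}/z)$ fail at some prime of norm greater than $z$. Taking $z$ and then $X$ large completes the proof.
\end{proof}

For $v \mid 2$, let $U_{v}$ be the set in Lemma~\ref{lem:nonarch}(b). At $s$ of the real places, let $U_{v}$ be a small neighbourhood of $-3+2\sqrt{2}$. At the other archimedean places, let it be a small neighbourhood of $1$. Take $t$ from Lemma~\ref{lem:sieve}. Then $a=t(t+1)^{2}$ is negative at exactly $s$ real places.

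By Lemma~\ref{lem:nonarch}(b) and (c), the first sum in \eqref{eq:exact} is exactly $-(1/2)\log\cN(\fr)$ for $P=P_{t}$. From \eqref{eq:dup},
$$
t(2P_{t})=\frac{(t-1)^{4}}{16t(t+1)^{2}}=-1+\frac{\left(t^{2}+6t+1\right)^{2}}{16t(t+1)^{2}}.
$$
This is near $-1$ at the $s$ chosen places and near $0$ at the other archimedean places. By Lemma~\ref{lem:w}(c) and continuity, the second sum in \eqref{eq:exact} approaches $-(d/2)\log 2+(s/4)\log 2$ as the neighbourhoods shrink.

Finally, $4\hh(P_{t})=h(t)+O(1)$ by Lemma~\ref{lem:w}. As infinitely many $t$ are available for each choice of neighbourhoods, Northcott's theorem lets us make $\hh(P_{t})$ tend to infinity. Then $P_{t}$ is nontorsion, and $\cN(\cD) \to \infty$ by \eqref{eq:exact}. This proves Theorem~\ref{thm:lang}(b). Taking $s=0$ and a field of degree $d$ in which $2$ is unramified completes the proof of Corollary~\ref{cor:lang}.

\begin{remark}
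\label{rem:classes}
Suppose that, for each $v \mid 2$, we prescribe the class of $a$ in $\bK_{v}^{*}/\bK_{v}^{*4}$. Let $\gamma_{v}$ be the least value of $\iota_{v}(2P)$ for $P \in E_{a}(\bK_{v})$ with $2P \neq O$. By \eqref{eq:exact}, the term $-\log\cN(\fr)/(8d)$ in \eqref{eq:main} can be replaced by $\sum_{v \mid 2}\gamma_{v}\log(q_{v})/(4d)$. The class of $t(t+1)^{2}$ and the value of $\iota_{v}(2P_{t})$ are locally constant in $t$, so the argument above shows that this bound is also best possible.
\end{remark}

\subsection{Fields of Large Degree}

Both remaining upper bounds come from the following lemma.

\begin{lemma}
\label{lem:examples}
For every large $n=2^{k}-1$, there are a number field $\bK$ of degree at most $2n$, an element $a \in \bK^{*}$ and a nontorsion point $P \in E_{a}(\bK)$ with
$$
\delta \gg \frac{\log n}{\sqrt{n}\,\log\log n}
\quad \text{and} \quad
\frac{\hh(P)}{\delta} \ll \frac{\log\log n}{\sqrt{n}}.
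$$
\end{lemma}

\begin{proof}
$\bullet$ Step~1. We find many small polynomials, using products of iterates as in Baker \cite{Baker}.

Choose one of the two components of $\Psi^{j}$ for each $0 \leq j<k$ and multiply them together. This gives $n+1$ forms of degree $n$. They are linearly independent, by induction on $k$. Indeed, the components of $\Psi^{k-1}$ are coprime of degree $2^{k-1}$, so they satisfy no non-trivial linear relation whose coefficients are forms of degree $2^{k-1}-1$.

Evaluate these forms at $(w,1)$. By Lemma~\ref{lem:w}(b), the resulting polynomials satisfy $\|\cdot\|_{n} \leq e^{O(k)}=n^{O(1)}$. Their linear combinations with coefficients in $\{1,\ldots,n\}$ form a set $\mathcal{F}$ of $n^{n+1}$ polynomials in $\bZ[i][w]$, whose differences also satisfy $\|\cdot\|_{n} \leq n^{O(1)}$.

By Lemma~\ref{lem:mult} with $X=\sqrt{n}$, there is an integer $R \asymp \sqrt{n}\log\log n$ such that all non-zero differences have degree greater than $n-R$. So an element of $\mathcal{F}$ is determined by its coefficients of $w^{n},\ldots,w^{n-R+1}$. Put
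$$
L=\frac{n\log n}{R} \asymp \frac{\sqrt{n}\,\log n}{\log\log n}.
$$
There are $n' \leq n$ and a subset $\mathcal{F}' \subset \mathcal{F}$ with at least $e^{L}$ elements that agree in all degrees above $n'$ and have distinct coefficients of $w^{n'}$. For otherwise, choosing the $R$ coefficients one after another would give $|\mathcal{F}| \leq e^{LR}=n^{n}$.

\noindent
$\bullet$ Step~2. We find a small polynomial whose leading coefficient has many simple prime factors.

Let $J=\lceil L/(4\log(2n^{2}))\rceil$. For $j=1,\ldots,J$ in turn, we choose a polynomial $F_{j}$, a rational prime $p_{j}$ with $n^{2}<p_{j} \leq 2n^{2}$, and $u_{j} \in \bZ[i]$.

There are fewer than $e^{L}$ classes in $\bZ[i]$ modulo $(p_{1}\cdots p_{j-1})^{2}$. So some difference $F_{j}$ of two elements of $\mathcal{F}'$ has degree $n'$ and leading coefficient $b_{j}$ divisible by $(p_{1}\cdots p_{j-1})^{2}$. By Lemma~\ref{lem:mahler}, $\log|b_{j}| \ll n$. The sum of $\log p$ over the primes in our range is $\gg n^{2}$, so we can choose $p_{j}$ coprime to $b_{j}$. It is then different from the earlier primes. Lastly, choose $u_{j}$ with $|u_{j}| \leq p_{j}^{2}$ and
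$$
u_{1}b_{1}+\cdots+u_{j}b_{j} \equiv p_{j} \bmod p_{j}^{2}.
$$

Put $F=\sum u_{j}F_{j}$, so that $\|F\|_{n} \leq n^{O(1)}$. As $p_{j}^{2} \mid b_{l}$ for $l>j$, the leading coefficient of $F$ is congruent to $p_{j}$ modulo $p_{j}^{2}$ for all $j$. Thus every prime ideal of $\bZ[i]$ dividing $p_{1}\cdots p_{J}$ divides it exactly once.

\noindent
$\bullet$ Step~3. We select an irreducible factor.

Write $F$ as its content times a product of primitive irreducible polynomials $f$. Let $\ell(f)$ be the sum of $\log\cN(\fp)$ over the prime ideals $\fp$ that divide both $p_{1}\cdots p_{J}$ and the leading coefficient of $f$. We have
$$
\log|\cont(F)|+\sum_{f}m(f)=m(F) \ll \log n,
$$
and every term on the left is non-negative by Lemma~\ref{lem:mahler}. Hence
$$
\sum_{f}\ell(f) \geq 2\sum_{j}\log p_{j}-2\log|\cont(F)| \gg L,
\qquad
\sum_{f}\left(\frac{m(f)}{\log n}+\frac{\deg f}{n}\right) \ll 1.
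$$
So some factor $f$ satisfies
\begin{equation}
\label{eq:factor}
\ell(f) \gg L\left(\frac{m(f)}{\log n}+\frac{\deg f}{n}\right).
\end{equation}
In particular, $\ell(f)>0$.

\noindent
$\bullet$ Step~4. Let $w$ be a root of $f$. Put $\bK=\bQ(i,w)$, which has degree $2\deg f \leq 2n$, and $t=4w-1+2i$.

Let $\fp$ be a prime counted in $\ell(f)$. It divides the leading coefficient of $f$ exactly once, so Gauss's lemma gives
$$
\sum_{v \mid \fp}\max\{0,-\ord_{v}(w)\}\log q_{v}=\log\cN(\fp).
$$
Therefore some $v \mid \fp$ has $q_{v}=\cN(\fp)$ and $\ord_{v}(t)=\ord_{v}(w)=-1$. In particular $t \neq 0,-1$, and we take $a=t(t+1)^{2}$ and $P=P_{t}$. Since $\ord_{v}(64a^{3})=-9$, we have $\ord_{v}(\cD) \equiv 3 \bmod 12$. It follows that $\log\cN(\cD) \geq 3\ell(f)$.

The point of $E_{1}$ corresponding to $P$ has $x^{2}=t$ and is defined over a field of degree at most $8n$. At a place above $v$, it lies in the kernel of reduction. The residue characteristic $p$ exceeds $n^{2}$, so the ramification index over $\bQ_{p}$ is less than $p-1$. The kernel of reduction is then torsion-free \cite[Proposition~IV.3.2 and Theorem~IV.6.1]{Silv2}. Hence $P$ is nontorsion.

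By Lemma~\ref{lem:mahler}, $m(f)=4\deg(f)\hh(P)$. So \eqref{eq:factor} gives
$$
\delta \geq \frac{3\ell(f)}{2\deg f} \gg \frac{L}{n}
\quad \text{and} \quad
\frac{\hh(P)}{\delta} \leq \frac{m(f)}{6\ell(f)} \ll \frac{\log n}{L},
$$
as required.
\end{proof}

\noindent
$\bullet$ Theorem~\ref{thm:small}(b)

In these examples, $\hh(P)/\delta \to 0$ as $n \to \infty$. By Corollary~\ref{cor:lang} and Theorem~\ref{thm:small}(a), this forces $\delta \to 0$. We also have $\log(1/\delta) \leq \log n$ for large $n$. Since $(\log x)^{2}/x$ is eventually decreasing,
$$
\frac{\hh(P)}{\delta^{2}} \ll \frac{(\log\log n)^{2}}{\log n} \leq \frac{\left(\log\log(1/\delta)\right)^{2}}{\log(1/\delta)}.
$$

\noindent
$\bullet$ The upper bound in Theorem~\ref{thm:degree}

We may assume that $d$ is large, as $C(d) \leq C(1)<\infty$. Apply Lemma~\ref{lem:examples} with $d/5 \leq n \leq d/2$, and put $e=\lfloor d/[\bK:\bQ]\rfloor$. By the Chinese remainder theorem, there is a monic polynomial of degree $e$ over $\cO_{\bK}$ that is irreducible modulo every prime dividing $\cD$. A root of it generates an extension $\bK'/\bK$ of degree $e$ that is unramified at those primes. Minimal equations stay minimal in unramified extensions, so $\delta$ is the same over $\bK'$ as over $\bK$. Since $d/2<[\bK':\bQ] \leq d$, we conclude that
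$$
C(d) \leq \frac{\hh(P)}{\delta\,[\bK':\bQ]} \ll \frac{\log\log d}{d^{3/2}}.
$$

\end{document}
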